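\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sR}{\mathscr R}
\newcommand{\cE}{\mathcal E}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\rad}{\operatorname{rad}}

\title{\bf Transience of the union of two uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

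\begin{document}
\maketitle

\begin{abstract}
Every tree of the wired uniform spanning forest is recurrent. We prove that the union of two independent copies of this forest is transient on every transient graph of bounded degree, a fact previously known for $\Z^d$. More precisely, passing from the graph to the union increases the expected resistance from any finite set to infinity by at most a factor depending on the degree. The analogous statement holds for two uniform spanning trees of a finite graph.

When the second forest is thinned to density $p$, we express the order of the resistance in terms of the tree of the origin in the $0$-wired spanning forest. Using the interlacement Aldous--Broder algorithm, we deduce that this order is $p^{-1/2}(\log 1/p)^{1/3}$ on $\Z^4$, compared with $p^{-1/2}$ in higher dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

A spanning tree keeps a graph connected while discarding almost all of its potential theory. The loss is especially stark for uniform spanning trees: Morris \cite{Mor} proved that every component of the wired uniform spanning forest is recurrent, however transient the underlying graph may be. These trees are critical objects, so one may hope that a small perturbation restores what was lost. The most natural perturbation is to superimpose a second, independent forest. Archer, Nachmias, Shalev, and Tang \cite{ANST} proved that on $\Z^d$ with $d\geq3$ the resulting graph is indeed transient. Their renormalization argument relies on the geometry of the lattice, and leaves open whether two forests, or any fixed number of them, preserve transience in general.

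In this paper we settle this question for all graphs of bounded degree, and show that the answer is negative without a degree bound. We begin with the definitions; see \cite{LP} for further background. Let $G=(V,E)$ be an infinite, connected, locally finite graph and let $(V_n)_{n\geq1}$ be an exhaustion of $V$ by finite connected sets. Form $G_n^*$ by collapsing $V\setminus V_n$ to a single vertex $z_n$ and removing loops. The uniform spanning trees of $G_n^*$ converge weakly to the \textbf{wired uniform spanning forest} $\fF$ of $G$ \cite{Pem,BLPS}. For a subgraph $H$ of $G$ and a finite set $K\subseteq V$, we write $\sR_H(K\lr\infty)$ for the \textbf{effective resistance} from $K$ to infinity when each edge of $H$ has unit conductance. The component of $o$ in $H$ is transient if and only if $\sR_H(o\lr\infty)<\infty$. Throughout, $\fF'$ is an independent copy of $\fF$, and $\fF'_p$ is obtained by retaining each edge of $\fF'$ independently with probability $p$.

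\begin{theorem}[Transience of the union]\label{thm:main}
There is a universal constant $C$ such that if $G$ is transient and has degrees at most $\Delta$ then
\[
\E\bigl[\sR_{\fF\cup\fF'_p}(K\lr\infty)\bigr]\leq \frac{C\Delta^3}{p}\,\sR_G(K\lr\infty)
\]
for every finite nonempty $K\subseteq V$ and $0<p\leq1$. In particular, every component of $\fF\cup\fF'$ is almost surely transient.
\end{theorem}

No symmetry, isoperimetric inequality, or quantitative form of transience is assumed. The theorem applies equally to Cayley graphs of intermediate growth and to barely transient subgraphs of $\Z^3$. It is deduced from an estimate for finite graphs, the following form of which may be of independent interest. We write $L_H^+$ for the pseudoinverse of the Laplacian of $H$ and $\preceq$ for the order on quadratic forms.

\begin{theorem}[Two spanning trees of a finite graph]\label{thm:finite}
There is a universal constant $C$ such that if $T$ and $T'$ are independent uniform spanning trees of a finite connected graph $G$ with degrees at most $\Delta$ then
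\[
\E\bigl[L^+_{T\cup T'_p}\bigr]\preceq\frac{C\Delta^3}{p}\,L_G^+
\]
for every $0<p\leq1$. In particular, $\E[\sR_{T\cup T'}(x\lr y)]\leq C\Delta^3\sR_G(x\lr y)$ for all vertices $x,y$.
\end{theorem}

\begin{remark}
The degree bound cannot be omitted. Take disjoint sets $L_n$ of size $\lceil n^{2/3}\rceil$ and join every vertex of $L_n$ to every vertex of $L_{n+1}$. This graph is transient, since the uniform flow has energy $\sum_n(|L_n||L_{n+1}|)^{-1}<\infty$. A union of $k$ forests has at most $k(|L_n|+|L_{n+1}|)$ edges between $L_n$ and $L_{n+1}$, and so is recurrent for every $k$ by the Nash-Williams criterion.
\end{remark}

\begin{remark}
The free uniform spanning forest stochastically dominates the wired one \cite{BLPS}, so Theorem~\ref{thm:main} also holds for the free forest. It also holds with Bernoulli-$p$ percolation on $G$ in place of $\fF'_p$.
\end{remark}

\noindent\textbf{Further discussion and relation to previous work.}
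The closest earlier result is that of \cite{ANST}, which builds on the sprinkling theorem of Benjamini and Tassion \cite{BT}. On $\Z^d$ that paper also proves connectivity of the union, allows the second forest to be thinned, and allows the first to be any everywhere-percolating subgraph. We use instead the exact law of the first forest, which lets us dispense with geometry and gives the sharp dependence on $p$. To our knowledge, neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:finite} was previously known for any fixed number of forests. For finite graphs of bounded degree, Goyal, Rademacher, and Vempala \cite{GRV} showed that two random spanning trees approximate all cuts to within a factor logarithmic in the number of vertices. Theorem~\ref{thm:finite} concerns resistances and holds in expectation, but loses only a constant.

One ingredient of our proof is known in another setting. Derezi\'nski, Warmuth, and Hsu \cite{DWH} showed, in the context of linear regression, that a determinantal basis together with independent extra samples is an independent sample biased by a determinant, and they bounded the expected inverse of the resulting matrix. See \cite{DLM} for related formulas with a Poisson number of samples. Proposition~\ref{prop:exact} is a spanning tree version of that calculation.

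\subsection{Sprinkling and the $v$-wired uniform spanning forest}

We next identify the quantity that governs the resistance when $p$ is small. For $o\in V$, the \textbf{$o$-wired uniform spanning forest} \cite{JR,LMS} is the weak limit of the uniform spanning trees of the graphs obtained from $G_n^*$ by identifying $o$ with $z_n$. Let $\fT_o$ be the component of $o$ in this forest, and let $\partial\fT_o$ be the set of edges of $G$ with exactly one endpoint in $\fT_o$. Let $N=(N_e)_{e\in E}$ be independent Poisson variables of mean $\lambda$, independent of $\fF$. We write $\fF+N$ for the network in which $e$ has conductance $\one(e\in\fF)+N_e$.

\begin{theorem}[Resistance and the cut around $\fT_o$]\label{thm:cut}
Let $G$ be transient, let $R=\sR_G(o\lr\infty)$, and suppose that $\fT_o$ is almost surely finite. Then
\begin{equation}\label{eq:exactinf}
\E\bigl[\sR_{\fF+N}(o\lr\infty)\bigr]=\frac R\lambda\,\E\bigl[1-e^{-\lambda|\partial\fT_o|}\bigr]
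\end{equation}
for every $\lambda>0$. If $G$ has degrees at most $\Delta$ then, for a universal constant $C$ and every $0<p\leq1/2$,
\begin{equation}\label{eq:twosided}
\frac{R}{4p}\,\E\bigl[1\wedge p|\partial\fT_o|\bigr]\leq\E\bigl[\sR_{\fF\cup\fF'_p}(o\lr\infty)\bigr]\leq \frac{C\Delta^3R}{p}\,\E\bigl[1\wedge p|\partial\fT_o|\bigr].
\end{equation}
\end{theorem}

\subsection{Logarithmic corrections on the hypercubic lattice}

On $\Z^d$ with $d\geq4$ we evaluate \eqref{eq:twosided} up to constants. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ will hide positive factors depending only on $d$.

\begin{theorem}[The resistance on $\Z^d$]\label{thm:lattice}
On $\Z^d$ we have for every $0<p\leq1/2$ that
\[
\E\bigl[\sR_{\fF\cup\fF'_p}(0\lr\infty)\bigr]\asymp
\begin{cases}
p^{-1/2}&d\geq5,\\
p^{-1/2}(\log 1/p)^{1/3}&d=4.
\end{cases}
\]
\end{theorem}

\begin{remark}
When $d=3$, combining \eqref{eq:simpleupper} below with the intrinsic one-arm exponent for $\fT_0$ computed by Li, Liu, and Shiraishi \cite{LLS} gives the upper bound $p^{-\beta/(1+\beta)-o(1)}$, where $\beta$ is the growth exponent of loop-erased random walk. We do not prove a matching lower bound.
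\end{remark}

\subsection{About the proof and organization}

Our proof of the four-dimensional upper bound in Theorem~\ref{thm:lattice} is modelled on the analysis of the four-dimensional uniform spanning tree by Hutchcroft and Sousi \cite{HS}, which develops that of \cite{Hut18,Hut20}. Those papers perturb the forest by running a Poisson process for a short time. A piece of the forest escapes the perturbation with probability exponentially small in its capacity, and the resulting estimates are organized around the $v$-wired tree. We work with two different Poisson processes. For Theorems~\ref{thm:main}, \ref{thm:finite}, and~\ref{thm:cut} the process lives on the edges, and the size of the edge boundary plays the role of capacity. For Theorem~\ref{thm:lattice} we combine it with the interlacement process and the capacity estimates of \cite{HS}.

Part~\ref{part:finite} concerns finite graphs. Given the network $T+N$, the tree $T$ is a weighted spanning tree of that network. This yields an exact formula for the expected resistance of $T+N$, which we derive in Section~\ref{sec:poisson}.

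It remains to replace $N$ by a second tree. A tree cannot dominate any Poisson process, since it has no cycles. We show in Section~\ref{sec:second} that it can nevertheless be made to contain a spanning tree of every cluster of $N$. Rerouting the current through these trees multiplies the energy on a cluster of size $k$ by at most $k^2$. Large clusters are rare, but the current might concentrate on them, and excluding this on an arbitrary graph is the main difficulty. Our solution is to notice that replacing $T+N$ by the constant $\lambda$ on a set $A$ replaces the current by its \emph{conditional expectation} given the network off $A$. The modified current is independent of $N|_A$, controls the true current on $A$, and has smaller second moments. This allows a Peierls argument to be run inside the energy.

Part~\ref{part:infinite} concerns infinite graphs. We take limits in Section~\ref{sec:limit} and study $\Z^d$ in Section~\ref{sec:lattice}. The exponent $1/3$ arises as follows. The expected number of edges of $\partial\fT_0$ at each fixed depth is exactly $1/R$. A path of length $r$ in four dimensions has capacity of order $r/(\log r)^{2/3}$. The edges at depth much larger than $r$ should therefore matter only if an interlacement trajectory hits the origin within time $(\log r)^{2/3}/r$. This suggests that
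\[
\E\bigl[1\wedge p|\partial\fT_0|\bigr]\approx\min_r\Bigl[pr+\frac{(\log r)^{2/3}}{r}\Bigr]\approx p^{1/2}(\log1/p)^{1/3}.
\]

\part{Finite graphs}\label{part:finite}

\section{Background}

Throughout Part~\ref{part:finite}, $G=(V,E)$ is a finite connected graph with $n+1\geq2$ vertices and a distinguished \textbf{root} $z$. Parallel edges are allowed and loops are not. Each edge has a reference orientation, and $\nabla x(e)=x(e^-)-x(e^+)$ for $x:V\to\mathbb R$.

\medskip
\noindent\textbf{Networks and flows.}
A \textbf{network} is a function $h:E\to[0,\infty)$ whose support is a connected spanning subgraph. We identify subgraphs with their indicator functions. Fix a \textbf{charge} $b:V\setminus\{z\}\to\mathbb R$. A \textbf{$b$-flow} is a function $\theta:E\to\mathbb R$ with net outflow $b(v)$ at each $v\neq z$. Let $\cE(h)$ be the least value of the energy $\sum_{e:h_e>0}\theta(e)^2/h_e$ among $b$-flows supported on the support of $h$. The minimizer is the \textbf{current} $\theta_h=h\nabla x_h$, where the \textbf{potential} $x_h$ is the maximizer of
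\begin{equation}\label{eq:dirichlet}
2\sum_{v\neq z}b(v)x(v)-\sum_eh_e\nabla x(e)^2
\end{equation}
among functions with $x(z)=0$. If $b=\one_o$ then $\cE(h)=x_h(o)=\sR_h(o\lr z)$. If $b$ is a probability measure on $K\subseteq V\setminus\{z\}$ then $\cE(h)\geq\sR_h(K\lr z)$, with equality when $b$ is the normalized equilibrium measure of $K$ in $h$.

\medskip
\noindent\textbf{Kirchhoff's formulas.}
For $A\subseteq E$ write $h(A)=\prod_{e\in A}h_e$, and let $\tau(h)=\sum_th(t)$, summed over spanning trees. The \textbf{weighted spanning tree} of $h$ equals $t$ with probability $h(t)/\tau(h)$. Each spanning tree $t$ supports a unique $b$-flow $\gamma_t$. A \textbf{two-forest} is a spanning forest $f$ with two components. We write $\fT(f)$ for the component not containing $z$, $b(f)$ for its total charge, and $\partial f$ for the set of edges of $G$ joining the two components. Kirchhoff's theorem \cite[Chapter 4]{LP} and the all-minors matrix-tree theorem \cite{Cha} state that
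\begin{equation}\label{eq:kirchhoff}
\theta_h=\sum_t\frac{h(t)}{\tau(h)}\gamma_t,\qquad
x_h(v)=\sum_{f:\,v\in\fT(f)}b(f)\frac{h(f)}{\tau(h)},\qquad
\cE(h)=\sum_fb(f)^2\frac{h(f)}{\tau(h)}.
\end{equation}
Moreover, if $y$ is an endpoint of $e$ then the weighted spanning tree contains $e$ with probability
\begin{equation}\label{eq:edge}
h_e\,\sR_h(e^-\lr e^+)\geq h_e\Big/\sum_{e'\ni y}h_{e'}.
\end{equation}

\section{Poisson sprinkling}\label{sec:poisson}

Let $T$ be a uniform spanning tree of $G$ and let $(N_e)_{e\in E}$ be independent Poisson variables of mean $\lambda>0$, independent of $T$. Set $H=T+N$ and $\theta=\theta_H$. For $A\subseteq E$, let $H^A$ be the network equal to $H$ off $A$ and to $\lambda$ on $A$, and let $\theta^A=\theta_{H^A}$.

\subsection{The expected energy}

\begin{lemma}\label{lem:posterior}
Let $A\subseteq E$. Given $H|_{E\setminus A}$, the tree $T$ is distributed as the weighted spanning tree of $H^A$. Consequently
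\[
\theta^A=\E\bigl[\theta\bigm|H|_{E\setminus A}\bigr]\qquad\text{and}\qquad\E\bigl[\theta^A(e)^2\bigr]\leq\E\bigl[\theta(e)^2\bigr]\quad\text{for every }e\in E.
\]
\end{lemma}

\begin{proof}
We have $\P(N_e=k-1)=(k/\lambda)\P(N_e=k)$ for every integer $k\geq0$. Let $h$ be a function on $E\setminus A$ with nonnegative integer values, and extend it to $h^A$ by the value $\lambda$ on $A$. For each spanning tree $t$,
\begin{equation}\label{eq:joint}
\P(T=t,\ H|_{E\setminus A}=h)=\frac{\P(N|_{E\setminus A}=h)}{\tau(G)}\prod_{e\in t\setminus A}\frac{h_e}{\lambda}=\P(N|_{E\setminus A}=h)\frac{h^A(t)}{\lambda^n\tau(G)}.
\end{equation}
This proves the first claim. It follows from \eqref{eq:kirchhoff} that $\theta^A=\E[\gamma_T\mid H|_{E\setminus A}]$, and in particular that $\theta=\E[\gamma_T\mid H]$. The tower property and Jensen's inequality give the remaining claims.
\end{proof}

\begin{prop}\label{prop:exact}
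For every two-forest $f$ we have that
\[
\E\Bigl[\frac{H(f)}{\tau(H)}\Bigr]=\frac{1-e^{-\lambda|\partial f|}}{\lambda\,\tau(G)}.
\]
In particular, $\E[\cE(H)]\leq\cE(G)/\lambda$.
\end{prop}

\begin{proof}
Summing \eqref{eq:joint} over $t$ with $A=\emptyset$ gives $\P(H=h)=\P(N=h)\tau(h)/(\lambda^n\tau(G))$. Using the identity $\E[N_e\phi(N)]=\lambda\E[\phi(N+\one_e)]$ for each of the $n-1$ edges of $f$, we obtain
\[
\E\Bigl[\frac{H(f)}{\tau(H)}\Bigr]=\frac{\E[N(f)\one(\tau(N)>0)]}{\lambda^n\tau(G)}=\frac{\P(\tau(N+f)>0)}{\lambda\,\tau(G)}.
\]
The support of $N+f$ is connected exactly when $N$ is positive somewhere on $\partial f$. This proves the formula, and the last claim follows from \eqref{eq:kirchhoff}.
\end{proof}

\subsection{The energy carried by large clusters}

For the rest of Part~\ref{part:finite} we assume that every vertex other than $z$ has degree at most $\Delta$. Call two edges \textbf{adjacent} if they share an endpoint other than $z$. The \textbf{clusters} of $N$ are the connected components of $\{e:N_e\geq1\}$ for this adjacency relation. Let $m(e)$ be the number of edges in the cluster of $e$, with $m(e)=1$ if $N_e=0$. The goal of this subsection is the following estimate.

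\begin{prop}\label{prop:weighted}
There is a universal constant $C$ such that if $\lambda\leq1/(60\Delta)$ then
\[
\E\Bigl[\sum_em(e)^2\theta(e)^2\Bigr]\leq C\Delta^2\,\E[\cE(H)].
\]
\end{prop}

We first compare $\theta$ with $\theta^A$ deterministically.

\begin{lemma}\label{lem:local}
Let $\lambda\leq1/2$ and let $A\subseteq E$ be nonempty. If $H_e\geq1$ for every $e\in A$ then
\[
\sum_{e\in A}\theta(e)^2\leq\frac{2}{\lambda^2}\prod_{e\in A}(1+N_e)^2\sum_{e\in A}\theta^A(e)^2.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the functional \eqref{eq:dirichlet} for the network $H^A$, and let $D(x)=\sum_{e\in A}(H_e-\lambda)\nabla x(e)^2$. The potential $x^A=x_{H^A}$ maximizes $\Phi$, while $x_H$ maximizes $\Phi-D$. Adding the inequalities
\[
\Phi(x^A)\geq\Phi(x_H)\qquad\text{and}\qquad\Phi(x_H)-D(x_H)\geq\Phi(x^A)-D(x^A)
\]
shows that $D(x_H)\leq D(x^A)$. Let $M=\max_{e\in A}H_e$. Since $H_e\leq2(H_e-\lambda)$ on $A$,
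\[
\sum_{e\in A}\theta(e)^2=\sum_{e\in A}H_e^2\nabla x_H(e)^2\leq2MD(x_H)\leq2MD(x^A)\leq2M^2\sum_{e\in A}\nabla x^A(e)^2.
\]
To conclude, note that $\theta^A=\lambda\nabla x^A$ on $A$ and that $M\leq\prod_{e\in A}(1+N_e)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
The flow $\theta^A$ is a function of $H|_{E\setminus A}$, and so is independent of $N|_A$. Lemmas~\ref{lem:local} and~\ref{lem:posterior} therefore give, for every nonempty $A$ and $j\geq1$,
\begin{equation}\label{eq:peierls}
\E\Bigl[\one(N\geq j\text{ on }A)\sum_{e\in A}\theta(e)^2\Bigr]\leq\frac{2\kappa_j^{|A|}}{\lambda^2}\sum_{e\in A}\E\bigl[\theta(e)^2\bigr],
\qquad\kappa_j:=\E\bigl[(1+N_e)^2\one(N_e\geq j)\bigr].
\end{equation}
Direct computation gives $\kappa_1=1+3\lambda+\lambda^2-e^{-\lambda}\leq5\lambda$ and $\kappa_3\leq\lambda^3\sum_{k\geq3}(1+k)^2/k!\leq5\lambda^3$.

We first deal with multiple edges. Taking $A=\{e\}$ and $j=3$ in \eqref{eq:peierls} yields
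\[
\E[\theta(e)^2\one(N_e\geq3)]\leq10\lambda\,\E[\theta(e)^2]\leq\tfrac12\E[\theta(e)^2].
\]
These expectations are finite because $|\theta(e)|\leq\sum_v|b(v)|$ by \eqref{eq:kirchhoff}. Since $H_e\leq3$ when $N_e\leq2$, it follows that
\begin{equation}\label{eq:unweighted}
\sum_e\E[\theta(e)^2]\leq2\sum_e\E[\theta(e)^2\one(N_e\leq2)]\leq6\,\E[\cE(H)].
\end{equation}

We now turn to the clusters. We have that
\[
\sum_em(e)^2\theta(e)^2\leq4\sum_e\theta(e)^2+\sum_{A}|A|^2\,\one(N\geq1\text{ on }A)\sum_{e\in A}\theta(e)^2,
\]
where $A$ ranges over connected sets of at least three edges. Each edge is adjacent to fewer than $2\Delta$ others. By the standard bound on lattice animals, it lies in at most $(6\Delta)^k$ connected sets of size $k$. Put $s=30\Delta\lambda\leq1/2$. By \eqref{eq:peierls} with $j=1$, the sum over $A$ has expectation at most
\[
\frac2{\lambda^2}\sum_{k\geq3}k^2s^k\sum_e\E[\theta(e)^2]\leq\frac{72s^3}{\lambda^2}\sum_e\E[\theta(e)^2]\leq36(30\Delta)^2\sum_e\E[\theta(e)^2].
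\]
The claim follows from \eqref{eq:unweighted}.
\end{proof}

\section{Replacing the Poisson process by a second tree}\label{sec:second}

Let $T'$ be a uniform spanning tree of $G$ independent of $T$. We realize its thinning as $T'_p=\{e\in T':U_e\leq p\}$, where the $U_e$ are independent and uniform on $[0,1]$. The next lemma shows that $T'_p$ dominates percolation as far as connectivity is concerned. Lower bounds on conditional edge probabilities of the kind we use also play a role in \cite{GRV,ANST}.

\begin{lemma}\label{lem:coupling}
If $0<q\leq p/(2\Delta)$ then $T'_p$ can be coupled with Bernoulli-$q$ bond percolation $\omega$ so that the endpoints of every edge of $\omega$ are joined by a path in $\omega\cap T'_p$.
\end{lemma}

\begin{proof}
Fix orderings of $V$ and $E$. We grow a set of vertices $W$, starting from $W=\{z\}$ and stopping when $W=V$. Suppose there is an edge that has not yet been queried and that joins $W$ to some $y\notin W$. We \emph{query} the first such edge $e$ as follows. Let $\pi_e$ be the conditional probability that $e\in T'$ given the outcomes of the previous queries, and let $\alpha_e=q/\pi_e$. We \emph{accept} $e$ if $e\in T'$ and $U_e\leq\alpha_e$, in which case we add $y$ to $W$. Otherwise we \emph{reject} $e$. If there is no edge to query, we \emph{restart} by adding to $W$ the first vertex outside it.

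We check by induction that $\pi_e\geq1/\Delta$, so that $\alpha_e\leq p/2$. Given $T'=t$, the outcomes of the previous queries have probability
\[
\prod_{e'\text{ accepted}}\alpha_{e'}\one(e'\in t)\prod_{e'\text{ rejected}}\bigl(1-\alpha_{e'}\one(e'\in t)\bigr).
\]
The conditional law of $T'$ is therefore that of the accepted edges together with a weighted spanning tree of the graph in which they are contracted. In this network a rejected edge $e'$ has conductance $1-\alpha_{e'}$ and every other edge has conductance $1$. The vertex $y$ is not $z$ and is not incident to an accepted edge, so the total conductance at $y$ is at most $\Delta$. Thus $\pi_e\geq1/\Delta$ by \eqref{eq:edge}.

It follows that every accepted edge lies in $T'_p$, and that each query is accepted with conditional probability exactly $q$. Let $\omega$ consist of the accepted edges together with an independent Bernoulli-$q$ subset of the edges that are never queried. Then $\omega$ is Bernoulli-$q$ percolation.

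The restarts divide the procedure into stages. When a stage ends, every edge leaving $W$ has been queried. Hence the vertices added during a single stage are connected by accepted edges, and an edge that is never queried has both its endpoints added during the same stage. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:compare}
There is a universal constant $C$ such that if $0<p\leq1$ and $\lambda=p/(60\Delta)$ then
\[
\E[\cE(T\cup T'_p)]\leq C\Delta^2\,\E[\cE(T+N)]\leq\frac{60C\Delta^3}{p}\,\cE(G).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:coupling} with $q=1-e^{-\lambda}$ to couple $T'_p$ and $N$, independently of $T$, so that $\omega=\{e:N_e\geq1\}$. For each $e\in\omega$ choose a simple path in $\omega\cap T'_p$ from $e^-$ to $e^+$. This path lies in the cluster of $e$. Indeed, it visits $z$ at most once, and cutting it at $z$ leaves one or two connected sets of edges, each containing an endpoint of $e$ other than $z$.

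Define $\tilde\theta$ from $\theta$ by simultaneously rerouting the amount $\theta(e)$ from each $e\in\omega$ onto its path. This is a $b$-flow, and it is supported on $T\cup T'_p$ because $\theta$ is supported on $T\cup\omega$. It agrees with $\theta$ off $\omega$. On a cluster $A$ it is bounded in absolute value by $\sum_{e\in A}|\theta(e)|$, so that $\sum_{e\in A}\tilde\theta(e)^2\leq|A|^2\sum_{e\in A}\theta(e)^2$ by Cauchy--Schwarz. Therefore
\[
\cE(T\cup T'_p)\leq\sum_e\tilde\theta(e)^2\leq\sum_em(e)^2\theta(e)^2,
\]
and the claim follows from Propositions~\ref{prop:weighted} and~\ref{prop:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose any root. If $b:V\to\mathbb R$ has sum zero and $H$ is a connected spanning subgraph, then $\langle b,L_H^+b\rangle$ equals $\cE(H)$ for the charge $b|_{V\setminus\{z\}}$. Now apply Proposition~\ref{prop:compare}.
\end{proof}

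\part{Infinite graphs}\label{part:infinite}

\section{Background}\label{sec:background}

This section collects the facts about $\Z^d$, $d\geq4$, that are needed in Section~\ref{sec:lattice}. They are not used in Section~\ref{sec:limit}.

\medskip
\noindent\textbf{The past and Wilson's algorithm.}
Almost surely, every tree of $\fF$ is one-ended and $\fT_0$ is finite \cite{BLPS,LMS}. Let $\Gamma=(\Gamma_j)_{j\geq0}$ be the infinite simple path in $\fF$ starting at $0$. The \textbf{past} $\fP(x)$ is the finite tree spanned by the vertices whose path to infinity contains $x$, and $\fP=\fP(0)$. The \textbf{depth} of a vertex of $\fP$ or $\fT_0$ is its distance from $0$ in that tree, and $\rad$ denotes the largest depth. For any finite tree $t$ we write $\partial t$ for the set of pairs $(x,y)$ of neighbours with $x\in t$ and $y\notin t$.

Wilson's algorithm \cite{Wil,BLPS} generates $\fF$ by running independent random walks from the vertices in any order, stopping each when it hits the part already built, and adding its loop-erasure $\LE$. Starting with the vertex $0$ already built gives the $0$-wired forest. We also use the mass-transport principle: $\sum_xF(0,x)=\sum_xF(x,0)$ for every translation-invariant $F\geq0$.

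\medskip
\noindent\textbf{The interlacement Aldous--Broder algorithm.}
The \textbf{capacity} of a finite set $K$ is $\Capa(K)=1/\sR_{\Z^d}(K\lr\infty)$. It is increasing in $K$ and at most $2d|K|$. The $0$-wired interlacement process is a Poisson process of trajectories, each carrying an arrival time in $\mathbb R$. It determines a $0$-wired uniform spanning forest for each $s\in\mathbb R$, and we write $\fT_0^s$ for the component of $0$ in this forest. We need the following properties \cite{Hut20}, \cite[Sections 5.1 and 5.2]{HS}. Let $\mathcal I$ be the set of vertices hit by trajectories arriving during $[0,\delta)$.
\begin{enumerate}
\item The set $\mathcal I$ is independent of $\fT_0^\delta$.
\item We have $\P(K\cap\mathcal I=\emptyset)=e^{-\delta\Capa_0(K)}$, where $\Capa(K)\leq\Capa_0(K)\leq\Capa(K)+6d$.
\item If $0\notin\mathcal I$ then $\fT_0^0$ is the component of $0$ in $\fT_0^\delta\setminus\mathcal I$.
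\end{enumerate}

\noindent\textbf{Estimates for the forest.}
Set $a=1/3$ if $d=4$ and $a=0$ if $d\geq5$. By \cite{Hut20} and \cite[Theorem 1.1]{HS},
\begin{equation}\label{eq:past}
\P(\rad\fP\geq n)\asymp\frac{(\log n)^a}{n}\qquad\text{and}\qquad\P(|\fP|\geq n)\asymp\frac{(\log n)^{a/2}}{n^{1/2}}.
\end{equation}
If $d\geq5$ then $\P(\rad\fT_0\geq n)\lesssim1/n$ \cite[Section 7]{Hut20}. If $d=4$ then, by \cite[Propositions 6.9 and 6.6]{HS},
\begin{equation}\label{eq:zerotree}
\P(\rad\fT_0\geq n)\lesssim\frac{(\log n)^{2/3}\log\log n}{n},\qquad\E\,\#\{x\in\fT_0\text{ of depth}\leq n\}\lesssim n(\log n)^{1/3}.
\end{equation}

\noindent\textbf{Estimates for four-dimensional walks.}
Let $X$ and $Y$ be independent simple random walks on $\Z^4$ started at $0$, and write $X^t=X[0,t]$. Results of Lawler \cite{Law91,Law95}, stated as \cite[Theorems 2.2 and 6.4]{HS}, give
\begin{equation}\label{eq:lawler}
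\P\bigl(Y[1,n]\cap\LE(X)=\emptyset\bigr)\lesssim\frac1{(\log n)^{1/3}}\qquad\text{and}\qquad\P\bigl(X[1,\infty)\cap Y[n,2n]\neq\emptyset\bigr)\lesssim\frac1{\log n}.
\end{equation}
By \cite[Corollary 4.3]{HS} with $\alpha=5/9$, for each fixed $C$ we have, with a constant depending on $C$,
\begin{equation}\label{eq:short}
\sum_{t=2}^n\P\Bigl(|\LE(X^t)|\leq\frac{Ct}{(\log t)^{8/9}}\Bigr)\lesssim\frac{n}{(\log n)^{19/18}}.
\end{equation}
If instead $X$ starts at $x\neq0$ and $\tau_0$ is its hitting time of $0$, then \cite[Lemma 6.7]{HS} states that
\begin{equation}\label{eq:weak}
\P_x\bigl(\tau_0\geq n\bigm|\tau_0<\infty,\ \LE(X^{\tau_0})=\gamma\bigr)\lesssim\frac{|\gamma|\log(|\gamma|+1)}{n}
\end{equation}
for every simple path $\gamma$ from $x$ to $0$. Finally, there is a constant $c>0$ such that
\begin{equation}\label{eq:capacity}
\P\Bigl(\Capa(\Gamma[0,j])\leq\frac{cj}{(\log j)^{2/3}}\Bigr)\lesssim\frac1{(\log j)^{1/2}}.
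\end{equation}
To see this, write $\Gamma=\LE(X)$ and $n=\lfloor j(\log j)^{1/3}/2\rfloor$. The first $n$ steps of $X$ contribute an initial segment of $\Gamma$. Outside an event of probability $O((\log n)^{-1/2})$, this segment has length at most $j$ by \cite[Theorem 2.1]{HS} and capacity $\gtrsim n/\log n$ by \cite[Proposition 3.4]{HS}.

\section{Transience and the resistance formula}\label{sec:limit}

Let $G$ be infinite and transient. We apply Part~\ref{part:finite} to $G_n^*$ with root $z_n$, noting that every other vertex has the same degree as in $G$. Let $T_n$ and $T_n'$ be independent uniform spanning trees of $G_n^*$.

For finite sets $K\subseteq B\subseteq V_n$, the resistance $\sR_h(K\lr V\setminus B)$ depends only on the values of $h$ on edges touching $B$. It is at most $\sR_h(K\lr z_n)$. It is also at most $|B|$ whenever $h\geq T_n$, since $T_n$ contains a path from $K$ to $V\setminus B$. Weak convergence as $n\to\infty$ and monotone convergence as $B\uparrow V$ therefore give
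\begin{equation}\label{eq:limit}
\E\bigl[\sR_{\fF\cup\fF'_p}(K\lr\infty)\bigr]=\lim_{B\uparrow V}\lim_{n\to\infty}\E\bigl[\sR_{T_n\cup T'_{n,p}}(K\lr V\setminus B)\bigr]\leq\liminf_{n\to\infty}\E\bigl[\sR_{T_n\cup T'_{n,p}}(K\lr z_n)\bigr].
\end{equation}
The same holds with $\fF+N$ and $T_n+N$ in place of the unions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:compare} with $b$ equal to the normalized equilibrium measure of $K$ in $G_n^*$. This gives
\[
\E\bigl[\sR_{T_n\cup T'_{n,p}}(K\lr z_n)\bigr]\leq\frac{C\Delta^3}{p}\sR_{G_n^*}(K\lr z_n)\leq\frac{C\Delta^3}{p}\sR_G(K\lr\infty),
\]
and the estimate follows from \eqref{eq:limit}. Taking $K$ to be each vertex in turn gives transience.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Take $b=\one_o$. Let $\fT_{o,n}$ be the component of $o$ in a uniform two-forest of $G_n^*$ separating $o$ from $z_n$. By \eqref{eq:kirchhoff}, the number of such forests is $R_n\tau(G_n^*)$, where $R_n=\sR_{G_n^*}(o\lr z_n)\to R$. Proposition~\ref{prop:exact} gives
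\begin{equation}\label{eq:finiteformula}
\E\bigl[\sR_{T_n+N}(o\lr z_n)\bigr]=\frac{R_n}\lambda\,\E\bigl[1-e^{-\lambda|\partial\fT_{o,n}|}\bigr].
\end{equation}
For each finite tree $t$ we have $\P(\fT_{o,n}=t)\to\P(\fT_o=t)$. Since $\fT_o$ is finite, \eqref{eq:finiteformula} converges to the right side of \eqref{eq:exactinf}. By \eqref{eq:limit}, this proves the inequality $\leq$ in \eqref{eq:exactinf}. Together with Proposition~\ref{prop:compare}, it also proves the upper bound in \eqref{eq:twosided}.

For the reverse inequality we must check that no energy escapes to infinity. Let $o\in B\subseteq V_n$ and let $h$ be a network on $G_n^*$. The difference between $x_h$ and the potential of the same charge grounded on $V\setminus B$ is harmonic on $B$. The maximum principle and \eqref{eq:kirchhoff} give
\[
\sR_h(o\lr V\setminus B)\geq x_h(o)-\max_{v\notin B}x_h(v)\geq\sum_{f:\,o\in\fT(f)\subseteq B}\frac{h(f)}{\tau(h)}.
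\]
Taking $h=T_n+N$ and using Proposition~\ref{prop:exact} again, we obtain
\[
\E\bigl[\sR_{T_n+N}(o\lr V\setminus B)\bigr]\geq\frac{R_n}\lambda\,\E\bigl[(1-e^{-\lambda|\partial\fT_{o,n}|})\one(\fT_{o,n}\subseteq B)\bigr].
\]
Letting $n\to\infty$ and then $B\uparrow V$ completes the proof of \eqref{eq:exactinf}.

Finally, if $p\leq1/2$ and $\lambda=2p$ then $1-e^{-\lambda}\geq p$. We may thus couple so that $\fF'_p$ lies in the support of $N$. The lower bound in \eqref{eq:twosided} follows from \eqref{eq:exactinf}, Rayleigh monotonicity, and the inequality $1-e^{-u}\geq(1\wedge u)/2$.
\end{proof}

\section{The cut around the origin in $\Z^d$}\label{sec:lattice}

Let $d\geq4$ and $R=\sR_{\Z^d}(0\lr\infty)$. By Theorem~\ref{thm:cut}, Theorem~\ref{thm:lattice} reduces to showing that
\begin{equation}\label{eq:goal}
\E\bigl[1\wedge p|\partial\fT_0|\bigr]\asymp p^{1/2}(\log1/p)^a
\end{equation}
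for all small $p$. Both bounds rest on the following identity. It comes from the familiar correspondence between trees with a marked edge and two-forests with a marked boundary edge; see e.g.\ \cite{KKW}.

\begin{lemma}\label{lem:bias}
For every nonnegative function $\phi$ we have that
\[
R\,\E\Bigl[\sum_{(x,y)\in\partial\fT_0}\phi(\fT_0,x)\Bigr]=\sum_{j\geq0}\E\bigl[\phi(\fP(\Gamma_j),\Gamma_j)\bigr].
\]
\end{lemma}

\begin{proof}
Fix a finite tree $t$ containing $0$ and a pair $(x,y)\in\partial t$. Let $\mathscr A$ be the event that the edges touching $t$ which are present are exactly $\{x,y\}$ and the edges of $t$. For large $n$, adding $\{x,y\}$ is a bijection from the two-forests $f$ of $G_n^*$ with $\fT(f)=t$ to the spanning trees in $\mathscr A$. Thus $R_n\P(\fT_{0,n}=t)=\P(T_n\in\mathscr A)$, and in the limit $R\,\P(\fT_0=t)=\P(\fF\in\mathscr A)$. Up to a null set, $\fF\in\mathscr A$ if and only if $(\fP(\Gamma_j),\Gamma_j,\Gamma_{j+1})=(t,x,y)$ for some $j$, which is necessarily unique. Multiply by $\phi(t,x)$ and sum over $t$, $x$, and $y$.
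\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
If $d\geq4$ and $p$ is small then $\E[1\wedge p|\partial\fT_0|]\gtrsim p^{1/2}(\log1/p)^a$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:bias} with $\phi(t,x)=p\wedge|\partial t|^{-1}$ and then the mass-transport principle to obtain
\begin{equation}\label{eq:transport}
R\,\E\bigl[1\wedge p|\partial\fT_0|\bigr]=\E\bigl[|\fP|\,(p\wedge|\partial\fP|^{-1})\bigr]\geq p\,\E\bigl[|\fP|\,\one(|\partial\fP|\leq1/p)\bigr].
\end{equation}
We therefore look for pasts with large volume and small boundary.

Let $B_r$ be the number of pairs $(x,y)\in\partial\fP$ for which $x$ has depth less than $r$. We claim that
\begin{equation}\label{eq:Br}
\E[B_r]=\sum_{j<r}\sum_{y\sim0}\P\bigl(y\notin\fP(\Gamma_j)\bigr)\lesssim\frac r{(\log r)^a}.
\end{equation}
The equality is the mass-transport principle, and the inequality is trivial for $d\geq5$. For $d=4$, run Wilson's algorithm with a walk $X$ from $0$ followed by a walk $Y$ from $y$, and let $k=\lceil j^{1/8}\rceil$. If $y\notin\fP(\Gamma_j)$ then $Y[0,k]$ either avoids $\Gamma$ or hits $\Gamma(j,\infty)$. The first event has probability $O((\log j)^{-1/3})$ by \eqref{eq:lawler}, since $Y$ may be viewed as a walk from $0$ conditioned on its first step. The second forces $X$ to be within distance $k+1$ of $0$ at some time after $j$. This has probability $O(k^4/j)=O(j^{-1/2})$ by a first moment bound. Summing over $j$ proves \eqref{eq:Br}.

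Now let $n$ be large and put $r=\lceil K_1n^{1/2}(\log n)^{a/2}\rceil$. By \eqref{eq:past}, we may fix $K_1$ so large that $\P(\rad\fP\geq r)\leq\frac14\P(|\fP|\geq n)$ for all large $n$. By \eqref{eq:past}, \eqref{eq:Br}, and Markov's inequality, we may then fix $K_2$ so large that
\[
\P\bigl(B_r>K_2n(\log n)^{-a}\bigr)\leq\tfrac14\P(|\fP|\geq n).
\]
Since $|\partial\fP|=B_r$ when $\rad\fP<r$, it follows that
\[
\E\bigl[|\fP|\,\one\bigl(|\partial\fP|\leq K_2n(\log n)^{-a}\bigr)\bigr]\geq\frac n2\,\P(|\fP|\geq n)\gtrsim n^{1/2}(\log n)^{a/2}.
\]
Choose $n\asymp p^{-1}(\log1/p)^a$ with $K_2n(\log n)^{-a}\leq1/p$, and substitute into \eqref{eq:transport}.
\end{proof}

\subsection{Upper bounds}

Lemma~\ref{lem:bias} shows that the expected number of $(x,y)\in\partial\fT_0$ for which $x$ has a given depth is $1/R$. Hence
\begin{equation}\label{eq:simpleupper}
\E\bigl[1\wedge p|\partial\fT_0|\bigr]\leq\P(\rad\fT_0\geq r)+pr/R
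\end{equation}
for every integer $r\geq1$. This argument is also valid for $d=3$. It suffices when $d\geq5$, but when $d=4$ the factor $\log\log n$ in \eqref{eq:zerotree} makes it wasteful. We remove this loss by applying the interlacement dynamics directly to the boundary edges.

\begin{prop}\label{prop:upper}
If $d=4$ then for all $p>0$ and all large integers $r$ we have that
\[
\E\bigl[1\wedge p|\partial\fT_0|\bigr]\lesssim\frac{(\log r)^{2/3}}r+pr.
\]
\end{prop}

\begin{proof}
Set
\[
\delta=\frac{(\log r)^{2/3}}{r},\qquad m=\lceil r\log\log r\rceil,\qquad\ell=\Bigl\lceil\frac{r}{(\log r)^2}\Bigr\rceil,
\]
and let $\fT_0^0$, $\fT_0^\delta$, and $\mathcal I$ be as in Section~\ref{sec:background}. The events $\{0\in\mathcal I\}$ and $\{\rad\fT_0^0\geq m\}$ both have probability $O(\delta)$, the latter by \eqref{eq:zerotree}. It therefore suffices to prove that
\begin{equation}\label{eq:uppergoal}
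\E\bigl[|\partial\fT_0^0|\,\one(0\notin\mathcal I,\ \rad\fT_0^0<m)\bigr]\lesssim r.
\end{equation}

For $x\in\fT_0^\delta$, let $\eta_x$ be the set of vertices on the path from $x$ to $0$ in $\fT_0^\delta$. Suppose that the event in \eqref{eq:uppergoal} holds and that $(x,y)\in\partial\fT_0^0$. By property 3 of the dynamics, $x$ is a vertex of $\fT_0^\delta$ of depth less than $m$, and one of the following holds:
\begin{enumerate}
\item[(i)] $y\notin\fT_0^\delta$, and $\eta_x$ avoids $\mathcal I$;
\item[(ii)] $y\in\fT_0^\delta$, and $\eta_y\setminus\eta_x$ has at most $\ell$ vertices and meets $\mathcal I$;
\item[(iii)] $y\in\fT_0^\delta$, and $\eta_y\setminus\eta_x$ has more than $\ell$ vertices.
\end{enumerate}
Among pairs of neighbours $(x,y)$ with $x\in\fT_0^\delta$ of depth less than $m$, we show that the expected number of each type is $O(r)$.

\emph{Type (i).} By properties 1 and 2, Lemma~\ref{lem:bias}, and \eqref{eq:capacity}, the expected number is at most
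\[
\frac1R\sum_{j<m}\E\bigl[e^{-\delta\Capa(\Gamma[0,j])}\bigr]\lesssim r+\sum_{r\leq j<m}\Bigl[e^{-c'j/r}+\frac1{(\log r)^{1/2}}\Bigr]\lesssim r
\]
for some constant $c'>0$.

\emph{Type (ii).} Given $\fT_0^\delta$, a set of at most $\ell$ vertices meets $\mathcal I$ with probability $O(\delta\ell)$. By \eqref{eq:zerotree}, the expected number is $O(\delta\ell\,m(\log m)^{1/3})=O(m/\log r)=O(r)$.

\emph{Type (iii).} Generate the $0$-wired forest by Wilson's algorithm, using first a walk $X$ from $x$ and then a walk $Y$ from $y$. For $(x,y)$ to have type (iii) we need that
\[
\tau_0<\infty,\qquad|\LE(X^{\tau_0})|\leq m,\qquad\text{and}\qquad Y[\ell,\infty)\cap\LE(X^{\tau_0})\neq\emptyset.
\]
These conditions involve $X$ only through its loop-erasure. By \eqref{eq:weak}, adding the condition $\tau_0\leq t_2:=\lceil Cm\log m\rceil$ therefore reduces their probability by a factor of at most $2$, provided that $C$ is a large constant. Now sum over $x$, $y$, and the value $t$ of $\tau_0$, and translate $x$ to the origin. Absorbing the choice of $y$ into the first step of $Y$, we find that the expected number of pairs is at most a constant multiple of
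\begin{equation}\label{eq:typethree}
\sum_{t=0}^{t_2}\P\bigl(|\LE(X^t)|\leq m,\ Y[\ell,\infty)\cap X^t\neq\emptyset\bigr),
\end{equation}
where both walks now start at $0$.

Let $t_1=\lceil m(\log m)^{8/9}\rceil$. If $t\geq t_1$ then $m\lesssim t/(\log t)^{8/9}$. By \eqref{eq:short}, the terms with $t>t_1$ thus contribute $O(m(\log m)^{-1/18})=O(r)$.

For $t\leq t_1$, put $s=\lceil r(\log r)^3\rceil$ and cover $[\ell,s]$ by $O(\log\log r)$ intervals of the form $[n,2n]$ with $n\geq\ell$. Apply \eqref{eq:lawler} to each of these intervals. The time $0$ of $X$ and the times of $Y$ after $s$ are handled by the first moment bound $\P(X_i=Y_j)\lesssim(i+j)^{-2}$. This gives
\[
\P\bigl(Y[\ell,\infty)\cap X^{t_1}\neq\emptyset\bigr)\lesssim\frac{\log\log r}{\log r}+\frac1\ell+\frac{t_1}{s}\lesssim\frac{\log\log r}{\log r}.
\]
The terms of \eqref{eq:typethree} with $t\leq t_1$ therefore contribute $O(m(\log r)^{-1/9}\log\log r)=O(r)$. This proves \eqref{eq:uppergoal}.
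\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The lower bound in \eqref{eq:goal} is Proposition~\ref{prop:lower}. The upper bound follows by taking $r=\lceil p^{-1/2}(\log1/p)^a\rceil$ in \eqref{eq:simpleupper} when $d\geq5$ and in Proposition~\ref{prop:upper} when $d=4$. For small $p$ the theorem now follows from \eqref{eq:twosided}. For $p$ bounded away from zero, \eqref{eq:twosided} shows that both sides are of constant order.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ANST} E.~Archer, A.~Nachmias, M.~Shalev, and P.~Tang. The union of independent USFs on $\Z^d$ is transient. \emph{Electron. Commun. Probab.} 29, 2024.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29, 2001.

\bibitem{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

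\bibitem{Cha} S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.

\bibitem{DLM} M.~Derezi\'nski, F.~Liang, and M.~W. Mahoney. Exact expressions for double descent and implicit regularization via surrogate random design. \emph{Advances in Neural Information Processing Systems} 33, 2020.

\bibitem{DWH} M.~Derezi\'nski, M.~K. Warmuth, and D.~Hsu. Unbiased estimators for random design regression. \emph{J. Mach. Learn. Res.} 23, 2022.

\bibitem{GRV} N.~Goyal, L.~Rademacher, and S.~Vempala. Expanders via random spanning trees. \emph{Proceedings of the 20th ACM-SIAM Symposium on Discrete Algorithms}, 2009.

\bibitem{Hut18} T.~Hutchcroft. Interlacements and the wired uniform spanning forest. \emph{Ann. Probab.} 46, 2018.

\bibitem{Hut20} T.~Hutchcroft. Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields} 176, 2020.

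\bibitem{HS} T.~Hutchcroft and P.~Sousi. Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. \emph{Comm. Math. Phys.} 401, 2023.

\bibitem{JR} A.~A. J\'arai and F.~Redig. Infinite volume limit of the Abelian sandpile model in dimensions $d\geq3$. \emph{Probab. Theory Related Fields} 141, 2008.

\bibitem{KKW} A.~Kassel, R.~Kenyon, and W.~Wu. Random two-component spanning forests. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.

\bibitem{Law91} G.~F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Law95} G.~F. Lawler. The logarithmic correction for loop-erased walk in four dimensions. \emph{J. Fourier Anal. Appl.}, special issue, 1995.

\bibitem{LLS} X.~Li, R.~Liu, and D.~Shiraishi. Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile. arXiv:2605.19419, 2026.

\bibitem{LMS} R.~Lyons, B.~J. Morris, and O.~Schramm. Ends in uniform spanning forests. \emph{Electron. J. Probab.} 13, 2008.

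\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mor} B.~Morris. The components of the wired spanning forest are recurrent. \emph{Probab. Theory Related Fields} 125, 2003.

\bibitem{Pem} R.~Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19, 1991.

\bibitem{Wil} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. \emph{Proceedings of the 28th ACM Symposium on the Theory of Computing}, 1996.

\end{thebibliography}

\end{document}
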